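\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathbb{F}_r(t)}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\N}{\mathrm{N}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\gr}{gr}

\title[On Prescribed Tsfasman--Vl\u adu\c t Invariants]
{On Infinite Global Fields with Prescribed Tsfasman--Vl\u adu\c t Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Lebacque's two existence theorems for infinite global
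fields, in which finitely many given Tsfasman--Vl\u adu\c t invariants are
required to be positive, or those at finitely many given primes are required
to vanish. Both follow from one recursive inequality, obtained by applying the
Greenberg--Wiles formula to modules of functions on the Galois group. We use no
presentation of that group and no bound on its relation rank.
\end{abstract}

\maketitle

\section{Introduction}

Extending work of Ihara, Tsfasman and Vl\u adu\c t \cite{TV} attached to an
infinite global field a family of invariants which measure how many places of
each norm it has. Lebacque \cite{Leb} showed that one can force some of these
invariants to be positive, or to be zero. The purpose of this note is to
simplify the proofs.

\subsection{}
We write (NF) for the number field case and (FF) for the function field case.
An \emph{infinite global field} is an infinite separable algebraic extension
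$\KK$ of $\Q$ or of $\FF$, whose constant field in case (FF) is still $\F_r$.
The genus of a global field $K$ is denoted by $g_K$; in case (NF) this means
$\frac12\log|D_K|$. Let $A_f$ be the set of prime powers (NF), or of powers
$r^k$ with $k\geq1$ (FF). For $q\in A_f$, let $\Phi_q(K)$ count the places of
$K$ of norm $q$, and let $\Phi_{\mathbb R}(K)$, $\Phi_{\mathbb C}(K)$ count its
real and complex places. If $\KK$ is the union of a tower $\{K_i\}$ with
$g_{K_i}\to\infty$, the limits
$$\phi_q(\KK)=\lim_{i\to\infty}\frac{\Phi_q(K_i)}{g_{K_i}}$$
exist and are independent of the tower \cite{TV}. One calls $\KK$
\emph{asymptotically good} when they are not all zero. In case (NF),
$\mathrm{PSupp}(\KK/\Q)$ is the set of prime numbers $p$ such that
$\phi_{p^m}>0$ for some $m$, and $Dec(\KK/\Q)$ is the set of prime numbers
which split in $\KK$. Throughout, ``split'' means ``split completely''.

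\subsection{}
Here are the main theorem of \cite{Leb} and its counterpart for vanishing
invariants.

\begin{main}\label{A}
Let $t_1,\dots,t_n\in A_f$. In each of the cases \emph{(NF)} and \emph{(FF)}
there is an infinite global field with $\phi_{t_i}>0$ for all $i$. In case
\emph{(NF)} it can be chosen so that $\phi_q=0$ for every other $q\in A_f$
which is not prime to $t_1\cdots t_n$.
\end{main}

\begin{main}\label{B}
For every finite set $P$ of prime numbers there is an asymptotically good
infinite Galois extension $\KK/\Q$ with $\phi_{p^m}(\KK)=0$ for all $p\in P$
and $m\geq1$, and with $\mathrm{PSupp}(\KK/\Q)=Dec(\KK/\Q)$. This set has
Dirichlet density zero.
\end{main}

\subsection{}
In \cite{Leb}, Theorem \ref{A} is deduced from a criterion for infinite class
field towers and from repeated use of the Grunwald--Wang theorem. The shortest
construction of towers with split primes that we know of is the one recalled in
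\cite[\S2]{Rem} (see also \cite{HMR}). It combines the Shafarevich--Koch
theorems on the generator and relation ranks of a Galois group
\cite[Ch.~11]{Koch} with the Golod--Shafarevich theorem \cite{GS}, after adding
Frobenius elements to the relations. The proof of Theorem \ref{B} in \cite{Leb}
needs more: Labute's theory of mild groups \cite{Lab}, and two theorems of
Schmidt \cite{Sch} on Galois groups of cohomological dimension $2$. Further
results of Schmidt are used in \cite{Leb2} to combine the two theorems and make
them effective.

We replace all this by a single inequality. Let $G$ be the Galois group of the
maximal pro-$\ell$ extension in which $s$ given tame places may ramify and
$\tau$ given places split, and let $a_n$ be the codimension of the $(n+1)$-st
power of the augmentation ideal of $\F_\ell[[G]]$. Under the hypotheses of
\S\ref{setup},
$$a_{n+1}\geq 1+s(a_n-a_{n-1})-(\tau-1)a_n.$$
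For large $s$ this makes $a_n$ at least double at each step, which leads to
Theorem \ref{A}. For four well chosen rational primes it meets an elementary
upper bound, which leads to Theorem \ref{B}.

The one deep input for the inequality is the Greenberg--Wiles formula, which is
an identity valid for any finite Galois module. It is the numerical form of
Poitou--Tate duality, the theory from which \cite{NSW} derives both the
Grunwald--Wang theorem and the relation rank bound. Thus the foundations are
the usual ones, and the saving lies in the theorems built on them, none of
which is quoted here.

The idea of proving infinitude through the growth of the augmentation
filtration is due to Golod and Shafarevich, and our count is akin to the
module-theoretic proof of their theorem in \cite{Roq}. Duality with non-trivial
coefficient modules has been used by Liu \cite{Liu} and Willyard \cite{Wy} to
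bound numbers of relations. In \S\ref{secB}, the cyclic arrangement of the
primes is Labute's \cite{Lab}, and the comparison of Hilbert series goes back
to Anick \cite{An}. Graded algebras of the kind used there are obtained from
mild presentations in \cite{Ham,FHL}. Our contribution is to derive the
recursion directly from duality, and to draw both theorems from it.

\medskip

In \S2 we collect the facts we need. In \S3 we prove the inequality and Theorem
\ref{A}. The last section contains the proof of Theorem \ref{B}.

\section{Basic facts on invariants and duality}

\subsection{}
The following standard lemma reduces both theorems to statements about
decomposition groups.

\begin{lemme}\label{inv}
Let $K$ be a global field and $\KK/K$ an infinite Galois extension, tamely
ramified and unramified outside a finite set $S$ of non-archimedean places. In
case \emph{(FF)}, assume that $\KK$ has constant field $\F_r$ and that some
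place of $K$ splits in $\KK$. Let $v$ be a place of $K$.
\begin{enumerate}
\item If $v$ splits in $\KK$, then $\phi_{\N v}(\KK)>0$. Here $\N v$ is the
norm of $v$, to be read as $\mathbb R$ or $\mathbb C$ if $v$ is archimedean.
\item If $v$ has infinite decomposition group, then the places above $v$
contribute $0$ to every $\phi_q(\KK)$.
\end{enumerate}
\end{lemme}

\begin{proof}
Write $\KK$ as the union of a tower of Galois extensions $K_i/K$ of finite
degree $d_i$. We have $g_{K_i}\to\infty$, by Minkowski's bound (NF), or by
Weil's bound and the existence of a split place (FF). Put $g^*=g$ in case (NF).
In case (FF) put $g^*=g-1$ and take logarithms to the base $r$. The
Riemann--Hurwitz formula gives
$$\frac{g^*_{K_i}}{d_i}=g^*_K+\frac12\sum_{w\in S}
\Bigl(1-\frac1{e_w(K_i/K)}\Bigr)\log\N w.$$
This sequence is non-decreasing, bounded and eventually positive, so
$d_i/g_{K_i}$ has a finite positive limit. The number of places of $K_i$ above
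$v$ is $d_i$ in case (1), all of norm $\N v$, and it is $o(d_i)$ in case (2).
\end{proof}

\subsection{}
Let $K$ be a global field, with absolute Galois group $\Gamma$ and
decomposition groups $\Gamma_v$, and let $\ell\neq\operatorname{char}K$ be a
prime. Dimensions are taken over $\F_\ell$, we write $h^i=\dim H^i$, and all
actions and cocycles are continuous. For a finite $\F_\ell[\Gamma]$-module $M$,
put $M'=\Hom(M,\mu_\ell)$. At a non-archimedean place $v$, the group
$H^1_{ur}(K_v,M)$ of classes trivial on inertia has dimension $h^0(K_v,M)$. If
$\ell\nmid\N v$, local duality and the local Euler characteristic formula
\cite[7.2.6, 7.3.1]{NSW} give
\begin{equation}\label{local}
h^1(K_v,M)-h^0(K_v,M)=h^0(K_v,M').
\end{equation}

Choose subspaces $L_v\subset H^1(K_v,M)$ for all places $v$, equal to
$H^1_{ur}(K_v,M)$ for almost all $v$. Let $\Sel(M)$ be the group of classes in
$H^1(K,M)$ which restrict into $L_v$ for every $v$. Define $\Sel(M')$ in the
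same way from the annihilators of the $L_v$ under local duality.

\begin{theo}[Greenberg--Wiles formula, {\cite[8.7.9]{NSW}}]\label{GW}
The groups $\Sel(M)$ and $\Sel(M')$ are finite, and
\begin{multline*}
\dim\Sel(M)-\dim\Sel(M')\\
=h^0(K,M)-h^0(K,M')+\sum_v\bigl(\dim L_v-h^0(K_v,M)\bigr).
\end{multline*}
\end{theo}

All we shall use about $\Sel(M')$ is that its dimension is non-negative.

\section{On tame towers with split places}

\subsection{}\label{setup}
Let $K$ be a global field and $\ell\neq\operatorname{char}K$ a prime with
$\mu_\ell\not\subset K$; almost all primes qualify. Let $T$ be a set of
$\tau\geq1$ places of $K$ which includes the archimedean ones. Let $S$ be a set
of $s$ places outside $T$, each of norm congruent to $1$ modulo $\ell$. Denote
by $K_S^T$ the maximal pro-$\ell$ extension of $K$ which is unramified outside
$S$ and in which $T$ splits. It is tamely ramified. Put $G=\Gal(K_S^T/K)$.

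For a $G$-module $M$, let $M_G$ be its largest quotient with trivial action,
and let $Z^1(G,M)$ be the group of $1$-cocycles.

\begin{prop}\label{cocycles}
For every finite $\F_\ell[G]$-module $M$, the group $Z^1(G,M)$ is finite and
$$\dim Z^1(G,M)\geq s\dim M_G-(\tau-1)\dim M.$$
\end{prop}

\begin{proof}
Take $L_v=H^1(K_v,M)$ for $v\in S$, $L_v=0$ for $v\in T$, and
$L_v=H^1_{ur}(K_v,M)$ elsewhere. The decomposition groups at $T$ and the
inertia groups outside $S$ act trivially on $M$. Hence a cocycle
$c:\Gamma\to M$ has its class in $\Sel(M)$ exactly when it vanishes on these
groups. This holds if $c$ factors through $G$. Conversely, if it holds, the
homomorphism
$$\Gamma\to M\rtimes G,\qquad \gamma\mapsto(c(\gamma),\gamma|_{K_S^T}),$$
cuts out a pro-$\ell$ extension unramified outside $S$ and split at $T$. By the
maximality of $K_S^T$, the cocycle $c$ then factors through $G$. Thus
$\Sel(M)=H^1(G,M)$.

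We now evaluate the terms in Theorem \ref{GW}. We have $h^0(K,M')=0$: if
$\mu_\ell$ were a quotient of $M$, then $\Gamma$ would act on it through an
$\ell$-group, hence trivially. A place of $T$ contributes $-\dim M$ to the sum,
and a place outside $S\cup T$ contributes $0$. For $v\in S$ we have
$\mu_\ell\subset K_v$, so by \eqref{local} the contribution is
$\dim\Hom_{\Gamma_v}(M,\F_\ell)\geq\dim M_G$. Therefore
$$h^1(G,M)\geq\dim M^G+s\dim M_G-\tau\dim M.$$
It remains to add the dimension $\dim M-\dim M^G$ of the coboundaries.
\end{proof}

\subsection{}
The case $M=\F_\ell$ shows that the pro-$\ell$ group $G$ is finitely generated.
So the powers of the augmentation ideal $I$ of $\Lambda=\F_\ell[[G]]$ are open,
and their intersection is $0$. Put $a_n=\dim\Lambda/I^{n+1}$, so that
$a_{-1}=0$ and $a_0=1$.

\begin{prop}\label{rec}
For all $n\geq0$,
$$a_{n+1}\geq 1+s(a_n-a_{n-1})-(\tau-1)a_n.$$
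\end{prop}

\begin{proof}
Identify the continuous functions $f:G\to\F_\ell$ with the continuous linear
forms on $\Lambda$, and let $G$ act on them by $(gf)(x)=f(xg)$. Those which
vanish on $I^{n+1}$ form a module $M_n$ of dimension $a_n$. Since
$(gf-f)(\lambda)=f(\lambda(g-1))$ for $\lambda\in\Lambda$, we have
$$f\in M_{n+1}\iff gf-f\in M_n\text{ for all }g\in G\qquad(n\geq-1).$$
In particular $G$ acts trivially on $M_n/M_{n-1}$, so
$\dim(M_n)_G\geq a_n-a_{n-1}$.

Given $c\in Z^1(G,M_n)$, put $f(x)=c(x)(1)$. Evaluating the identity
$c(xg)=c(x)+x\,c(g)$ at $1$ gives $f(xg)=f(x)+c(g)(x)$, that is, $gf-f=c(g)$.
Hence $f$ lies in $M_{n+1}$ and determines $c$. Moreover $f(1)=0$, whereas
$M_{n+1}$ contains the constants. It follows that
$a_{n+1}\geq1+\dim Z^1(G,M_n)$, and we conclude by Proposition \ref{cocycles}.
\end{proof}

\begin{coro}\label{infinite}
If $s\geq2\tau+2$, then $K_S^T/K$ is infinite.
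\end{coro}

\begin{proof}
We have $a_0\geq2a_{-1}$. If $a_n\geq2a_{n-1}$, then
$a_{n+1}\geq(s/2-\tau+1)a_n\geq2a_n$. So $\#G\geq a_n\geq2^n$ for every $n$.
\end{proof}

For given $K$, $\ell$ and $T$, such a set $S$ always exists. It suffices to
take places above prime numbers congruent to $1$ modulo $\ell$ (NF), or above
places of $\FF$ of degree divisible by $\ell-1$ (FF).

\subsection{Proof of Theorem \ref{A}}
In case (FF), let $K=\FF$, and let $T$ consist of a place of degree one and of
a place of norm $t_i$ for each $i$. Choose $\ell$ and $S$ as above, with
$s\geq2\tau+2$. Then $K_S^T$ is infinite, and its constant field is $\F_r$
because a place of degree one splits in it. Lemma \ref{inv} gives
$\phi_{t_i}(K_S^T)>0$ for all $i$.

In case (NF) we first need a base field with places of the right norms. The
following lemma is an instance of Dedekind's criterion.

\begin{lemme}\label{base}
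Let $P$ be a finite set of prime numbers and, for $p\in P$, let $D_p$ be a
non-empty finite set of positive integers. There is a number field $K$ whose
set of residue degrees above $p$ is exactly $D_p$, for each $p\in P$.
\end{lemme}

\begin{proof}
Add to $P$ a new prime $p_0$, with $D_{p_0}=\{1\}$. For $d\in D_p$ choose a
monic $h_{p,d}\in\Z[X]$ of degree $d$ which is irreducible modulo $p$, taking
$h_{p_0,1}=X$. Put $h_p=\prod_{d\in D_p}h_{p,d}$, and let $N$ be a common
multiple of the degrees of the $h_p$. By the Chinese remainder theorem there is
a monic $F\in\Z[X]$ of degree $N$ with
$$F\equiv h_p^{N/\deg h_p}+p\pmod{p^2}\qquad\text{for all }p\in P.$$
It is Eisenstein at $p_0$, hence irreducible. Let $\theta$ be a root, and put
$K=\Q(\theta)$.

The maximal ideals of $\Z[\theta]$ above $p$ are the $(p,h_{p,d}(\theta))$, of
norm $p^d$, for $d\in D_p$. The equation $F(\theta)=0$ reads
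$p(1+pw)=-h_p(\theta)^{N/\deg h_p}$ with $w\in\Z[\theta]$. So the localisation
of $\Z[\theta]$ at $(p,h_{p,d}(\theta))$ has its maximal ideal generated by
$h_{p,d}(\theta)$, and is a discrete valuation ring. These localisations are
therefore the local rings of the places of $K$ above $p$.
\end{proof}

Apply the lemma to the set $P$ of prime factors of $t_1\cdots t_n$, with $D_p$
the set of $d$ such that $p^d$ is one of the $t_i$. Let $T$ consist of the
archimedean places of $K$ and of its places above $P$, and choose $\ell$ and
$S$ with $s\geq2\tau+2$. By Corollary \ref{infinite} and Lemma \ref{inv}, the
field $K_S^T$ is infinite and $\phi_{t_i}(K_S^T)>0$ for all $i$. In any finite
subextension of $K_S^T/K$, the norm of each place above $P$ is one of the
$t_i$, since $T$ splits. Hence $\phi_q(K_S^T)=0$ for every other power $q$ of a
prime of $P$. \qed

\medskip

It is noted in \cite{Leb} that in case (FF) one can likewise prescribe the
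residue degrees above finitely many places of $\FF$. This follows in the same
way. In Lemma \ref{base}, work over the local rings at these places, with
uniformisers instead of the primes $p$ and weak approximation instead of the
Chinese remainder theorem. A non-zero coefficient of $X$ makes $F$ separable,
and total ramification at the auxiliary place preserves the constant field.
Then choose $\ell$ prime to the degree of some place of $T$, so that $K_S^T/K$
contains no constant field extension.

\section{Proof of Theorem \ref{B}}\label{secB}

We take $K=\Q$, $\ell=3$ and $T=\{\infty\}$, and we look for a set $S$ of four
primes such that $G$ is torsion-free. Indices are read modulo $4$. For a prime
$q\equiv1\pmod3$, let $E_q$ be the cubic subfield of $\Q(\mu_q)$. A prime
$p\neq q$ is a cube modulo $q$ if and only if $p$ splits in $E_q$, and also if
and only if $q$ splits in $\Q(\mu_3,\sqrt[3]{p})$.

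\begin{lemme}\label{primes}
There are distinct primes $q_1,\dots,q_4\equiv1\pmod3$ outside $P$ such that
\begin{enumerate}
\item no $p\in P$ is a cube modulo $q_1$;
\item for $i\neq j$, the prime $q_i$ is a non-cube modulo $q_j$ if and only if
$j=i+1$.
\end{enumerate}
\end{lemme}

\begin{proof}
Put $k=\Q(\mu_3)$. The cubic characters of the extensions $k(\sqrt[3]{p})/k$
are independent by Kummer theory. Those of the $kE_q/k$ are independent because
each is ramified exactly above its own $q$. Complex conjugation inverts the
characters of the first family and fixes those of the second, so the union of
the two families is independent. By Chebotarev's theorem, we can therefore find
infinitely many primes congruent to $1$ modulo $3$ which split or do not split,
as we wish, in finitely many of these fields. Choose $q_1$ subject to (1), and
then $q_2,q_3,q_4$ in turn, each subject to the conditions in (2) which relate
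it to its predecessors.
\end{proof}

Put $S=\{q_1,\dots,q_4\}$, $\KK=\Q_S^T$ and $G=\Gal(\KK/\Q)$.

\begin{prop}\label{tf}
The group $G$ is non-trivial and torsion-free.
\end{prop}

\begin{proof}
By the Kronecker--Weber theorem, the Frattini quotient of $G$ is
$\prod_i\Gal(E_{q_i}/\Q)\cong\F_3^4$. The map $g\mapsto g-1$ identifies this
quotient with $I/I^2$. Let $x_i$ generate an inertia group at $q_i$. It acts
non-trivially on $E_{q_j}$ only for $j=i$, so the classes $\xi_i$ of the
$x_i-1$ form a basis of $I/I^2$. They therefore generate the algebra
$\gr\Lambda=\bigoplus_n I^n/I^{n+1}$.

Let $y_i$ be a Frobenius element in the decomposition group at the same place.
Multiplying it by a power of $x_i$, we may assume that it is trivial on
$E_{q_i}$. By (2), the class of $y_i-1$ in $I/I^2$ is then $\pm\xi_{i+1}$. The
tame relation $y_ix_i=x_i^{q_i}y_i$ gives
$$y_ix_i-x_iy_i=\bigl(x_i^{(q_i-1)/3}-1\bigr)^3x_iy_i\in I^3,$$
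so $\xi_i$ commutes with $\xi_{i+1}$. We obtain a surjection of graded algebras
$$R=\F_3\langle X_1,X_3\rangle\otimes\F_3\langle X_2,X_4\rangle
\longrightarrow\gr\Lambda,\qquad X_i\mapsto\xi_i,$$
where the two factors are free associative algebras. Pairs of words form a
basis of $R$, and $(n+1)2^n$ of them have degree $n$. Hence
$a_n-a_{n-1}\leq(n+1)2^n$ for all $n\geq0$.

We claim that equality always holds. It does for $n=0$. If it holds up to $n$,
then $a_n=n2^{n+1}+1$ by summation, and Proposition \ref{rec}, with $s=4$ and
$\tau=1$, gives
$$a_{n+1}-a_n\geq1+4(n+1)2^n-(n2^{n+1}+1)=(n+2)2^{n+1}.$$
This proves the claim, and so $\gr\Lambda\cong R$.

The ring $R$ has no zero divisors. Indeed, order words by length and then
lexicographically, and order pairs of words lexicographically; the leading term
of a product is then the product of the leading terms. Since
$\bigcap_n I^n=0$, the ring $\Lambda$ has no zero divisors either. If $g\in G$
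satisfies $g^3=1$, then $(g-1)^3=0$ in $\Lambda$, and so $g=1$. As $G$ is a
pro-$3$ group, it is torsion-free.
\end{proof}

We can now prove Theorem \ref{B}. The Galois extension $\KK/\Q$ is infinite by
Proposition \ref{tf}. It is totally real, so $\phi_{\mathbb R}(\KK)>0$ by Lemma
\ref{inv}, and $\KK$ is asymptotically good. Since $G$ is torsion-free, every
decomposition group is trivial or infinite. The same lemma therefore gives
$$\mathrm{PSupp}(\KK/\Q)=Dec(\KK/\Q).$$
By Lemma \ref{primes}(1), each $p\in P$ is inert in $E_{q_1}\subset\KK$. So $p$
does not belong to this set, that is, $\phi_{p^m}(\KK)=0$ for all $m$. Finally,
$Dec(\KK/\Q)$ has upper Dirichlet density at most $1/[L:\Q]$ for every finite
Galois subextension $L/\Q$, and hence has density zero. \qed

\medskip

We remark in conclusion that only four primes ramify in $\KK$, however large
the set $P$ is.

\end{document}
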